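# Frequency of a trapped dark soliton for an arbitrary nonlinearity: finite-size law and recovery of the equation of state

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study small oscillations of a dark soliton in a harmonic trap, using the one-dimensional Gross–Pitaevskii equation with a general nonlinearity $f(\rho)$. The frequency of Kamchatnov and Salerno is shown to be the leading term of an expansion of a Bogoliubov eigenfrequency, and the next term is found. This term is of first order in the trap frequency and comes from the sound driven by the soliton. We then prove that the density dependence of the leading term determines $f$ up to a factor, which the second term fixes. Finally, if the pressure per particle increases with density, we show that for every number of atoms the soliton is spectrally stable and oscillates more slowly than the trap. The results are applied to the cubic-quintic nonlinearity.

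## 1. Introduction

A cigar-shaped Bose–Einstein condensate in a harmonic trap is described, in standard dimensionless variables, by

$$
i\psi_t=-\tfrac12\psi_{xx}+\tfrac12\omega_0^2x^2\psi+f(|\psi|^2)\psi . \tag{1}
$$

Two-body collisions give $f=g\rho$, where $\rho=|\psi|^2$. Three-body collisions add a term $h\rho^2$, and transverse motion leads to non-polynomial $f$.

For $f=g\rho$, a dark soliton in a large cloud oscillates at the frequency $\omega_0/\sqrt2$ [1]. Konotop and Pitaevskii explained this by treating the soliton as a quasi-particle in the local density approximation [2], and power laws were treated in [3]. Kamchatnov and Salerno [4] extended the method to arbitrary $f$. For a deep soliton they obtained

$$
\omega=\omega_0/\sqrt{m_*}, \tag{2}
$$

where the effective mass $m_*$ is given by quadratures and depends on the central density $\rho_0$. Related formulae for general superfluids appear in [5, 6].

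These derivations are formal and stop at leading order. The simulations in [4] depart from (2) at low density, which was tentatively attributed to the finite size of the cloud. For the cubic equation, sound emission has been studied asymptotically and numerically [7, 8], and (2) has been recovered from a variational ansatz [9]. In the same case, spectral stability was proved near the linear limit and followed numerically beyond it [10]. It was also suggested in [4] that the function $\omega(\rho_0)$ could be used to measure the interactions, but it was not shown that this function determines them.

Our aim is to go beyond (2) for a general nonlinearity, in three ways.

1. We prove (2) and obtain its first correction (Theorem 1).
2. We prove that the frequency determines the whole function $f$ (Theorem 2).
3. We prove stability and the bound $0<\omega<\omega_0$ without assuming that the cloud is large (Theorem 3).

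The general theory is developed in Section 2. Section 3 treats the cubic-quintic case, and Section 4 summarizes the results and their limits.

## 2. Small oscillations of a dark soliton: general theory

Throughout, the chemical potential is $\mu=f(\rho_0)$, and we assume

$$
f(0)=0,\qquad f'(\rho)=\rho^{\alpha-1}p(\rho),\qquad \alpha>0,\qquad p\in C^\infty[0,\rho_0],\quad p>0. \tag{3}
$$

This includes all positive powers and every modulationally stable cubic-quintic nonlinearity. We write

$$
B=\rho f'(\rho),\qquad P=\int_0^\rho\sigma f'(\sigma)\,d\sigma,\qquad T=P/\rho
$$

for the squared sound velocity, the pressure and the pressure per particle.

### 2.1. The linearized problem and the effective mass

Put $\varepsilon=\omega_0$ and measure $x$ in units of $1/\omega_0$. The soliton at rest is $\phi(x)e^{-i\mu t}$, where

$$
L_-\phi=0,\qquad L_-=-\tfrac{\varepsilon^2}{2}\partial_x^2+\tfrac{x^2}{2}+f(\rho)-\mu,\qquad \rho=\phi^2 . \tag{4}
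$$

For $\mu>3\varepsilon/2$ there is exactly one odd decaying solution with $0<\phi<\sqrt{\rho_0}$ for $x>0$, and $\phi'/\phi\sim-x/\varepsilon$ at infinity. These standard facts follow from sub- and supersolutions and the comparison principle for increasing $f$ (cf. [11]).

The Bogoliubov frequencies are determined by

$$
L_-L_+U=\varepsilon^2\lambda U,\qquad L_+=L_-+2B,\qquad \lambda=\omega^2/\omega_0^2 .
$$

The soliton is *spectrally stable* if every $\lambda$ is real and nonnegative. The identities

$$
L_+\phi'=-x\phi,\qquad L_-(x\phi)=-\varepsilon^2\phi' \tag{5}
$$

give the centre-of-mass mode, with $\lambda=1$.

On odd functions $L_-\ge0$ and $L_+>0$, so odd modes are stable. On even functions, Sturm's theorem shows that $L_-$ is invertible and has exactly one negative eigenvalue. We restrict even functions to $x>0$ and define

$$
a(U)=\langle L_+U,U\rangle,\qquad b(U)=\varepsilon^2\langle L_-^{-1}U,U\rangle .
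$$

An even mode satisfies $a(U,\cdot)=\lambda\, b(U,\cdot)$, and its energy has the sign of $a(U)$.

Introduce the flux $J_U(x)=\int_x^\infty\phi U$. If $W=L_-^{-1}U$, then $J_U=\frac{\varepsilon^2}{2}\rho\,(W/\phi)'$. Integration by parts, with $W'(0)=0$, gives

$$
b(U)=\mathrm{f.p.}\!\int_0^\infty\frac{2J_U^2}{\rho}\,dx . \tag{6}
$$

Here the finite part of the integral of $Cx^{-2}+(\text{integrable})$ is $\lim_{\delta\to0}\big(\int_\delta-\,C/\delta\big)$.

Let $X$ be the subspace of the form domain of $a$ on which $U(0)=0$. For $Y=\phi s\in X$,

$$
a(Y)=\int_0^\infty\Big[\tfrac{\varepsilon^2}{2}\rho s'^2+2\rho Bs^2\Big]dx\ \ge\ \int_0^\infty2f'(\rho)\,J_Y'^2\,dx . \tag{7}
$$

Thus $a$ is positive definite on $X$, which has codimension one.

**Lemma 1.** *If an even mode $U$ has $\lambda>0$ and $b(U)<0$, then the soliton is spectrally stable, and $U$ is its only mode of negative energy.*

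*Proof.* This is a simple case of the Krein index count [12]. Each of $a$ and $b$ is positive definite on a subspace of codimension one, and both are negative on $U$. Both are therefore positive definite on the common orthogonal complement of $U$. Every other even mode $Z$ can be taken in the complexification of this complement, so its eigenvalue $a(Z)/b(Z)$ is positive. ∎

**Lemma 2.** *The derivative $\phi'$ has exactly one positive zero $x_m$, and $\phi'<0$ for $x>x_m$.*

*Proof.* Let $x_m$ be the first zero. If $\phi'>0$ on a later nodal interval $I$, then $\phi'1_I\in X$. By (5), $a(\phi'1_I)=-\int_Ix\phi\phi'<0$, which contradicts (7). Any later zero would therefore be a local maximum of $\phi'$. But at such a zero (5) gives $\phi'''=2x\phi/\varepsilon^2>0$. ∎

Now let $\Phi(y)$ be the black soliton on the uniform background $\rho_0$, and put $n=\Phi^2$. Define

$$
N=2\int_0^\infty(\rho_0-n)\,dy,\qquad 
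\kappa=2\,\mathrm{f.p.}\!\int_0^\infty\Big(1-\frac{\rho_0}{n}\Big)dy,\qquad 
m_*=1+\frac{\rho_0\kappa}{N}. \tag{8}
$$

Here $N>0$ is the number of missing atoms, and $\kappa$ is the slope of the phase jump against velocity, as in [5]. The mass $m_*$ is that of [4]: the soliton mass $m_s$ computed there is the finite part of $\int(\rho_0-n)^2n^{-1}dy$, which equals $-N-\rho_0\kappa$.

The equation for $\Phi$ has the first integral $n(\ln n)''=4[P(n)-P(\rho_0)]$. Divide it by $n$ and use $\mathrm{f.p.}\int_0^\infty(\ln n)''dy=0$. The result is a formula without singular integrals:

$$
m_*=1+\frac{\int_0^\infty[1-T(n)/T(\rho_0)]\,dy}{\int_0^\infty[1-n/\rho_0]\,dy}. \tag{9}
$$

In particular, $m_*>1$ whenever $T$ is increasing.

### 2.2. A large condensate: the finite-size correction

Let $R=\sqrt{2\mu}$ and $\rho_{\rm TF}=f^{-1}\big((\mu-x^2/2)_+\big)$. Sound in the Thomas–Fermi cloud [13] is described by the forms

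$$
a_0(J)=\int_0^R2f'(\rho_{\rm TF})J'^2dx,\qquad b_0(J)=\int_0^R\frac{2J^2}{\rho_{\rm TF}}dx,\qquad J(R)=0 .
$$

Near $R$ we have $\int_x^Rdx'/f'(\rho_{\rm TF})\le C\rho_{\rm TF}(x)$. Hence $J^2\le C\rho_{\rm TF}\,a_0(J)$, and $b_0$ is compact relative to $a_0$.

Let $\lambda_1<\lambda_2<\cdots$ be the eigenvalues, with eigenfunctions normalized by $b_0(J_j)=1$. The positive function $\rho_{\rm TF}$ is an eigenfunction with eigenvalue $1$, so $\lambda_1=1$. The Green function at the centre is

$$
G(\lambda)=\sum_j\frac{J_j(0)^2}{\lambda_j-\lambda}=-\frac{J(0)}{2f'(\rho_0)J'(0)} . \tag{10}
$$

In the last expression, $J$ solves $(f'(\rho_{\rm TF})J')'+\lambda J/\rho_{\rm TF}=0$ with $J(R)=0$.

**Theorem 1.** *Fix $f$ and $\rho_0$. Suppose that $m_*\neq0$ and that $1/m_*$ is not one of the $\lambda_j$. As $\omega_0\to0$, there is an even mode with*

$$
\boxed{\ \omega^2=\frac{\omega_0^2}{m_*}\left[1+\Big(1-\frac1{m_*}\Big)^2\,\frac{N\,G(1/m_*)}{\rho_0^2}\,\omega_0+o(\omega_0)\right].\ } \tag{11}
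$$

*For small $\omega_0$, the soliton is unstable if $m_*<0$. If $m_*>0$, it is spectrally stable, and (11) is its only mode of negative energy.*

The non-resonance condition holds automatically when $m_*>1$ or $m_*<0$. The sign criterion agrees with the one known for a uniform medium [14].

*Proof.* Put $\ell=\varepsilon\ln^2\varepsilon$. We write $O_*(\varepsilon^j)$ for $O(\varepsilon^j)$ times a power of $|\ln\varepsilon|$.

*Step 1: the stationary profile.* The function $\Phi(x/\varepsilon)$ is a supersolution of (4). To get a subsolution on an interval, replace $x^2/2$ by its maximum there and take the positive Dirichlet solution.

For the interval $(0,4\ell)$, this subsolution differs on $[0,2\ell]$ by $O(e^{-c\ell/\varepsilon})$ from the uniform soliton with chemical potential $\mu-8\ell^2$. Hence $\Delta(y)=\phi(\varepsilon y)-\Phi(y)$ is $O_*(\varepsilon^2)$ for $\varepsilon y\le2\ell$. The equations for $\phi$ and $\Phi$ give $\Delta''=O_*(\varepsilon^2)$, and interpolation gives $\Delta'=O_*(\varepsilon^2)$. Using the equations once more, we get $\Delta''=O_*(\varepsilon^2)\,y$, which controls the finite part at the origin. Therefore

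$$
\int_0^\ell\rho\,dx=\rho_0\ell-\frac{\varepsilon N}{2}+O_*(\varepsilon^3),\qquad
\mathrm{f.p.}\!\int_0^\ell\frac{\rho_0}{\rho}\,dx=\ell-\frac{\varepsilon\kappa}{2}+O_*(\varepsilon^3). \tag{12}
$$

On $[\ell,2\ell]$ we also have $\phi'=O_*(\varepsilon)$ and $\phi''=O_*(1)$.

The same subsolutions give $\rho\ge c_\delta>0$ on $[\varepsilon,R-\delta]$, and $\liminf\rho\ge\rho_{\rm TF}$ locally uniformly on $(0,R)$. By (4), the function $(x^2/2-\mu+f(\rho))\phi$ tends to zero as a distribution. Its negative part tends to zero in $L^1_{\rm loc}$, so $\rho\to\rho_{\rm TF}$ locally in measure. Lemma 2 then shows that $x_m\to0$ and that the convergence is locally uniform for $x>0$.

*Step 2: bounds on $X$.* Let $Y=\phi s\in X$ with $a(Y)\le1$, and write $J=J_Y$. On $[\varepsilon,R-\delta]$ the function $B$ is bounded below. On $[0,2\varepsilon]$ we have $\rho\asymp y^2$ with $y=x/\varepsilon$, and we use the Poincaré inequality

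$$
\int_0^2y^2s^2\,dy\le C\Big(\int_0^2y^2s_y^2\,dy+\int_1^2s^2\,dy\Big).
$$

Together with (7) and the Cauchy–Schwarz inequality, these facts give

$$
\int_0^{R-\delta}Y^2dx\le C_\delta,\qquad |J(x)-J(0)|\le Cx^{1/2}\min(1,x/\varepsilon)\quad(x\le R/2). \tag{13}
$$

To treat the edge, put $k=-\phi'/\phi$, which is positive for $x>x_m$. Let $\vartheta$ be a cutoff equal to $0$ for $x\le R/4$ and to $1$ for $x\ge R/2$. By (7) and (13), $a(\vartheta Y)\le C$. The ground-state substitution with the positive function $-\phi'$, together with (5), gives $a(\vartheta Y)\ge\int x\vartheta^2Y^2/k$. Hence $\int_{R/2}^\infty Y^2/k\le C$, and

$$
J(x)^2\le\int_x^\infty k\rho\ \int_x^\infty\frac{Y^2}{k}\le C\rho(x)\qquad(x\ge R/2). \tag{14}
$$

For $x\ge R+\delta$, equation (4) implies $k\ge k_0=c_\delta/\varepsilon$. A second use of Cauchy–Schwarz gives $J(x)^2\le\phi(x)\int_x^\infty\phi Y^2/k$. Since $\int_{R+\delta}^x\phi^{-1}\le1/(k_0\phi(x))$, exchanging the order of integration yields

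$$
\int_{R+\delta}^\infty\frac{J^2}{\rho}\,dx\le\frac1{k_0}\int_{R+\delta}^\infty\frac{Y^2}{k}\,dx\le C_\delta\,\varepsilon . \tag{15}
$$

Finally, $J(0)$ is bounded by (13) and (14). By (12) and (13), the interval $(0,\ell)$ contributes only $O_*(\varepsilon)$ to (6).

*Step 3: the sound limit.* Let $Y_\varepsilon\in X$ with $a(Y_\varepsilon)$ bounded. Along a subsequence, $J_{Y_\varepsilon}\to J$ uniformly and weakly in $H^1$ on each interval $[0,R-\delta]$. By (7) and (14), $a_0(J)<\infty$ and $J(R)=0$. By (14) and (15), $b(Y_\varepsilon)\to b_0(J)$.

Take a test function $Z=\phi s$ with $s\in C_c^\infty(0,R)$. Its flux tends to $\tilde J=\int_x^R\rho_{\rm TF}\,s$, and such functions $\tilde J$ are dense in the domain of $a_0$. The gradient term of $a(Y_\varepsilon,Z)$ is $O(\varepsilon)$. Hence

$$
(a-\lambda b)(Y_\varepsilon,Z)\to(a_0-\lambda b_0)(J,\tilde J).
$$

Let $\lambda$ range over a compact real interval that avoids the $\lambda_j$. We claim that, for small $\varepsilon$, the form $a-\lambda b$ has a uniformly bounded inverse on $X$, equipped with the norm $\sqrt a$. The form is a compact perturbation of $a$. So if the claim failed, there would be approximate null vectors with $a(Y_\varepsilon)=1$. Their limit would solve the homogeneous sound problem, so $J=0$. Then $a(Y_\varepsilon)=\lambda b(Y_\varepsilon)+o(1)\to0$, a contradiction.

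Let $Y_\lambda\in X$ solve $(a-\lambda b)(Y_\lambda,Z)=J_Z(0)$ for all $Z\in X$. The same passage to the limit shows that, uniformly in $\lambda$,

$$
J_{Y_\lambda}(0)\to G(\lambda). \tag{16}
$$

*Step 4: the dispersion relation.* Let $U_0=\chi\phi'$, where $\chi$ is a smooth cutoff on the scale $\ell$, equal to $1$ on $[0,\ell]$ and to $0$ beyond $2\ell$. By (5) and Step 1, $L_+U_0=O_*(\varepsilon)$, with support in $[0,2\ell]$. Moreover,

$$
a(U_0)=-\tfrac12\int x\chi^2\rho'+\tfrac{\varepsilon^2}{2}\int\chi'^2\phi'^2=-\frac{\varepsilon N}{4}+O_*(\varepsilon^3).
$$

On $[0,\ell]$ the flux of $U_0$ is $(\rho_1-\rho)/2$, with a constant $\rho_1=\rho_0+O_*(\varepsilon^2)$. On $[\ell,2\ell]$ it is $O_*(\varepsilon^2)$. Thus (6) and (12) give

$$
b(U_0)=-\frac{\varepsilon}{4}(N+\rho_0\kappa)+O_*(\varepsilon^3)=-\frac{\varepsilon Nm_*}{4}+O_*(\varepsilon^3).
$$

For $Z\in X$ with $a(Z)\le1$, estimates (12) and (13) give

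$$
a(U_0,Z)=O_*(\varepsilon^{3/2}),\qquad b(U_0,Z)=-\tfrac12\varepsilon\kappa J_Z(0)+O_*(\varepsilon^{3/2}).
$$

We seek a mode $U=U_0+Y$ with $Y\in X$ and $\lambda$ near $1/m_*$. Testing the eigenvalue equation on $X$ determines

$$
Y=-\tfrac12\lambda\varepsilon\kappa Y_\lambda+O_*(\varepsilon^{3/2})
$$

in the norm $\sqrt a$. It remains to test on $U_0$. By (16), this gives the scalar equation

$$
\frac{\varepsilon N}{4}(m_*\lambda-1)-\frac{\varepsilon^2\lambda^2\kappa^2}{4}G(\lambda)+o(\varepsilon^2)=0 .
$$

The left side is real and continuous in $\lambda$, and it changes sign near $1/m_*$. Solving it and substituting $\kappa=(m_*-1)N/\rho_0$ gives (11).

If $m_*<0$, then $\lambda<0$. If $m_*>0$, then $b(U)=-\varepsilon Nm_*/4+O(\varepsilon^2)<0$, and Lemma 1 applies. ∎

Physically, a change in the soliton's velocity changes its phase jump. This drives a flow through the whole cloud, and $G$ measures the response at the soliton's position.

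Let $M(\mu)=\int_{-R}^R\rho_{\rm TF}\,dx$. Then $G(0)=\int_0^Rdx/(2f')=M'(\mu)/4$ and $J_1(0)^2=\rho_0^2/M$. Since all $\lambda_j\ge1$, the sum in (10) gives

$$
\frac{M'}{4}+\frac{\lambda}{1-\lambda}\,\frac{\rho_0^2}{M}\ \le\ G(\lambda)\ \le\ \frac{M'}{4(1-\lambda)},\qquad0<\lambda<1 . \tag{17}
$$

So for $m_*>1$, formula (2) always underestimates the frequency in a large but finite cloud.

For $f\propto\rho^\alpha$, the function $\theta=f'J'$ of $u=x/R$ satisfies

$$
(1-u^2)\theta''-\frac2\alpha u\theta'+\frac{2\lambda}{\alpha}\theta=0 .
$$

The required solution is ${}_2F_1\big(\nu_+,\nu_-;\frac1\alpha;\frac{1-u}2\big)$, where $\nu_\pm$ are the roots of $\nu^2-(2/\alpha-1)\nu-2\lambda/\alpha=0$. Gauss's summation formula at argument $1/2$ yields

$$
G(\lambda)=\frac{\rho_0}{2\alpha R}\,
\frac{\Gamma\big(\frac{1+\nu_+}{2}\big)\Gamma\big(\frac{1+\nu_-}{2}\big)}{\Gamma\big(1+\frac{\nu_+}{2}\big)\Gamma\big(1+\frac{\nu_-}{2}\big)} . \tag{18}
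$$

### 2.3. Recovery of the nonlinearity from the frequency

We now vary the central density, which we denote by $r$.

**Theorem 2.** *Let $f_1$ and $f_2$ satisfy (3) on $[0,\bar\rho]$, possibly with different exponents. Suppose that they have the same effective mass $m_*(r)>0$ for all $0<r\le\bar\rho$. Then $f_1$ is a constant multiple of $f_2$ on $[0,\bar\rho]$.*

*Proof.* Define

$$
S[p](t,r)=\frac{2}{(1-t)^2}\int_t^1(\sigma-t)\sigma^{\alpha-1}p(r\sigma)\,d\sigma .
$$

This function belongs to $C^1[0,1]$ in $t$, and it depends smoothly on $r\in[0,\bar\rho]$ in that norm. With $n=rt$, the uniform soliton satisfies $n_y^2=4r^{\alpha+2}t(1-t)^2S[p]$. Therefore (8) is equivalent to $\Lambda_{m_*}(S[p]^{-1/2})=0$, where

$$
\Lambda_m(v)=\int_0^1t^{-3/2}[v(t)-v(0)]\,dt-2v(0)+(m-1)\int_0^1t^{-1/2}v\,dt .
$$

It follows that $m(r)=m_*(r)$ is smooth up to $r=0$. There it takes the value for the power law $\rho^\alpha$, which exceeds $1$ by (9). So $m(r)$ has a positive lower bound.

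We need two observations. First, let $v>0$, $m>0$ and $\Lambda_m(v)=0$. For $w\in C^1[0,1]$,

$$
\Lambda_m(vw)=\int_0^1w'(t)\int_t^1\tau^{-3/2}(1-\tau+m\tau)\,v(\tau)\,d\tau\,dt . \tag{19}
$$

This cannot vanish if $w$ is strictly monotone.

Second, let $S_\beta$ denote $S[1]$ formed with the exponent $\beta$. For $\beta>\alpha$, the ratio $S_\beta/S_\alpha$ is strictly increasing in $t$. Indeed, it is the mean of $\sigma^{\beta-\alpha}$ with weight $(\sigma-t)_+\sigma^{\alpha-1}$. For $t_2>t_1$, the ratio of weights $(\sigma-t_2)_+/(\sigma-t_1)$ increases with $\sigma$.

*Step 1: low density.* Applied at $r=0$, the two observations show that the exponents of $f_1$ and $f_2$ agree. Normalize $p_1(0)=p_2(0)=1$ and put $d=p_1-p_2$. Subtracting the two equations for $m(r)$ gives

$$
\Lambda_{m(r)}\big(\gamma\,S[d]\big)=0,\qquad
\gamma=\frac{1}{\sqrt{S[p_1]S[p_2]}\,\big(\sqrt{S[p_1]}+\sqrt{S[p_2]}\big)}>0 . \tag{20}
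$$

Suppose that $d=C\rho^j+O(\rho^{j+1})$ with $j\ge1$ and $C\ne0$. Divide (20) by $r^j$ and let $r\to0$. This gives

$$
\Lambda_{m(0)}\big(S_\alpha^{-1/2}\,S_{\alpha+j}/S_\alpha\big)=0,
$$

contrary to (19). Hence $d$ vanishes to infinite order at zero.

*Step 2: a maximum principle.* Suppose that $d\not\equiv0$, and take $\nu>4$. By Step 1, the function $|d(\rho)|\rho^{-\nu}$ attains its maximum on $[0,\bar\rho]$ at some $r>0$. Put $e(\sigma)=d(r\sigma)/d(r)$. Then $e(1)=1$ and $|e(\sigma)|\le\sigma^\nu$ on $[0,1]$. Integration by parts gives

$$
E(t):=\frac{r\,\partial_rS[d]}{d(r)}=\frac{2}{(1-t)^2}\int_t^1\big[\sigma^\alpha+\alpha(\sigma-t)\sigma^{\alpha-1}\big]\,[1-e(\sigma)]\,d\sigma\ \ge0 . \tag{21}
$$

All constants below are independent of $\nu$ and $r$. Since $|e|\le1$, the function $S[d]/d(r)$ is bounded on $[0,1]$. For the same reason, both it and $E$ are bounded in $C^1[0,\frac12]$.

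Apply $r\partial_r$ to (20) and divide by $d(r)$. The terms in which $m$ or $\gamma$ is differentiated are bounded. So is the part of $\Lambda_m(\gamma E)$ that comes from $t\le\frac12$. What remains is

$$
\int_{1/2}^1t^{-3/2}(1-t+mt)\,\gamma E\,dt\le C .
$$

The weight multiplying $E$ has a positive lower bound, so $\int_{1/2}^1E\,dt\le C'$.

On the other hand, let $\frac12\le t\le1-2/\nu$. For $t\le\sigma\le(1+t)/2$ we have $|e(\sigma)|\le\exp(-1)$. Hence (21) gives $E(t)\ge c/(1-t)$, and so $\int_{1/2}^1E\,dt\ge c\ln(\nu/4)$. For large $\nu$ this is a contradiction. Thus $d\equiv0$. ∎

The theorem has two consequences.

* The frequency (2) is independent of density on an interval $(0,\bar\rho]$ *only* for a power law. Indeed, a constant $m_*$ equals its limit at $r=0$, which is the effective mass for $\rho^\alpha$. This is the converse of the density independence found in [3].
* Replacing $f$ by $Cf$ at fixed $\rho_0$ leaves $m_*$ unchanged and divides $NG$ by $C$. At low density $m_*>1$, so the correction in (11) is nonzero there. The two terms of (11), as functions of density, therefore determine $f$ completely.

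### 2.4. A condensate of arbitrary size

**Theorem 3.** *Suppose that $T'(\rho)>0$ for $0<\rho<\rho_0$. Then, for every trap frequency at which the soliton exists ($\omega_0<2\mu/3$), it is spectrally stable. It has exactly one mode of negative energy, and the frequency of this mode satisfies*

$$
0<\omega<\omega_0,\qquad \frac{\omega^2}{\omega_0^2}=\max_{b(U)<0}\frac{a(U)}{b(U)} .
$$

Put $K=\rho B-P$. Then $K=\rho^2T'=\int_0^\rho\sigma B'(\sigma)\,d\sigma$. The hypothesis therefore holds whenever the sound velocity is a nondecreasing function of density.

*Proof.* We remove the centre-of-mass mode by a factorization. Factorizations based on symmetry modes were used for bright solitons in [15]. Rescaling $x$, $f$ and $\mu$, we may take $\varepsilon=1$. Put

$$
w=\rho'/\rho,\qquad \Pi=\int_x^\infty x'\rho(x')\,dx',\qquad u=\Pi/\rho,\qquad z=-u'=x+wu .
$$

Equation (4) reads $w'/2+w^2/4=x^2+2f-2\mu$. Differentiating it, and then integrating the result from infinity, we get

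$$
(\rho w')'=4\rho(x+Bw),\qquad \rho w'=4(P-\Pi). \tag{22}
$$

Direct substitution now gives

$$
(\rho z)'=-\rho\,(4u^2-4Tu-1),\qquad -(\rho z')'+(4B-3w')\rho z=4xK . \tag{23}
$$

*Step 1: $z$ is positive.* This is clear for $x\le x_m$, where $w\ge0$. Suppose that $z$ has a first zero $x_0>x_m$. By (23), the function $H=4u^2-4Tu-1$ is nonnegative at $x_0$.

At any $x>x_m$ where $z\le0$ and $H\ge0$, we have $u>T$. Consequently,

$$
H'=-(8u-4T)z-4uT'(\rho)\rho'>0 .
$$

Together with $(\rho z)'=-\rho H$, this shows that $H>0$ and $z<0$ for all $x>x_0$. Then $\rho z$ is negative and decreasing. This is impossible, since $\rho z=x\rho+w\Pi\to0$ at infinity.

*Step 2: a sum of squares.* Let $Y=\phi s$ be compactly supported in $(0,\infty)$, with $s$ smooth. Put $\xi=J_Y/\rho$ and $\eta=-\xi'=s+w\xi$. Substituting $s=\eta-w\xi$ and using (22), we find

$$
\tfrac12\rho s'^2+2\rho Bs^2-2\rho\xi^2=\tfrac12\rho\eta'^2+\big(2B-\tfrac32w'\big)\rho\eta^2+\Psi_1',
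$$

where

$$
\Psi_1=\tfrac12\rho w\eta^2-\rho w'\xi\eta-\big(2x-\tfrac12ww'\big)\rho\xi^2 .
$$

By the second identity in (23), the right side equals

$$
\tfrac12\rho z^2\big[(\eta/z)'\big]^2+\frac{2xK\eta^2}{z}+\Psi',\qquad \Psi=\Psi_1+\frac{\rho z'\eta^2}{2z}.
$$

The function $\Psi$ vanishes for large $x$. Near the origin, $s=0$ and $J_Y$ is constant. There we use $z\rho/w=\Pi+x\rho/w$, whose derivative is $\rho(w-xw')/w^2$, and obtain

$$
\Psi=J_Y(0)^2\left[\frac{w-xw'}{2(\Pi+x\rho/w)}-\frac{2x}{\rho}\right]
=\frac{2J_Y(0)^2}{\phi'(0)^2\,x}+O(x).
$$

The last equality uses $w=2/x+O(x)$ and $w'=-2/x^2+O(1)$. It also uses $\Pi(0)=\phi'(0)^2/2$, which follows from (22). This boundary term cancels exactly the term subtracted in the finite part (6). Therefore

$$
a(Y)-b(Y)=\int_0^\infty\Big\{\tfrac12\rho z^2\big[(\eta/z)'\big]^2+\frac{2xK\eta^2}{z}\Big\}dx . \tag{24}
$$

By density and Fatou's lemma, $a(Y)-b(Y)\ge\int2xK\eta^2/z$ for all $Y\in X$. The right side vanishes only if $\eta\equiv0$. In that case $Y$ is a multiple of $\phi'$, and $Y(0)=0$ forces $Y=0$.

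Every even function in the form domain is an element of $X$ plus a multiple of $\phi'$. By (5), $\phi'$ lies in the kernel of $a-b$. Hence $a-b\ge0$, with kernel spanned by $\phi'$.

*Step 3: the spectrum.* Let $e(\lambda)$ be the lowest eigenvalue of $L_+-\lambda L_-^{-1}$ on even functions. It is a concave function of $\lambda$. By Step 2, $e(1)=0$ is a simple eigenvalue. Since $b(\phi')=\frac12\int_0^\infty\rho>0$, we have $e'(1)<0$. Also $e(0)<0$, because

$$
a\big(\phi'1_{(0,x_m)}\big)=-\int_0^{x_m}x\phi\phi'\,dx<0 .
$$

Thus $e$ has a unique zero $\lambda_s$ in $(0,1)$, and $e>0$ on $(\lambda_s,1)$.

Let $U$ be the corresponding mode. For $\lambda\in(\lambda_s,1)$,

$$
0<(a-\lambda b)(U)=(\lambda_s-\lambda)\,b(U),
$$

so $b(U)<0$ and Lemma 1 applies. The maximum formula follows from $a-\lambda_sb\ge0$, with equality on $U$. ∎

## 3. Application to the cubic-quintic nonlinearity

Let $f=g\rho+h\rho^2$ with $g\ge0$, and put $A=f'(\rho_0)=g+2h\rho_0>0$. For either sign of $h$, the effective mass found in [4] can be written as

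$$
m_*=1+\frac{6\sqrt{A\rho_0}}{(3g+4h\rho_0)N}>1 .
$$

Theorem 1 therefore holds throughout the modulationally stable range, with a strictly positive frequency shift. The shift is bracketed by (17), in which

$$
M=\frac{A^2M'-2gR}{4h}.
$$

### 3.1. Repulsive three-body interaction

For $h>0$,

$$
N=\sqrt{\frac6h}\,\ln\frac{\sqrt{2h\rho_0}+\sqrt{3A}}{\sqrt{3g+4h\rho_0}},\qquad M'=\sqrt{\frac2h}\,\arccos\frac gA .
$$

Here $T'=g/2+4h\rho/3>0$. By Theorem 3, the soliton is spectrally stable and $\omega<\omega_0$ for every number of atoms.

The two pure cases follow from (11) and (18). For $h=0$ we have $\nu_\pm=(1\pm\sqrt5)/2$, and

$$
\omega=\frac{\omega_0}{\sqrt2}\Big[1+C_1\frac{\omega_0}{\mu}+o\Big(\frac{\omega_0}{\mu}\Big)\Big],\qquad C_1\approx0.31 .
$$

For $g=0$, formula (18) reduces to $G=\rho_0\tan(\pi\sqrt\lambda/2)/(2R\sqrt\lambda)$, and

$$
\omega=\frac{\omega_0}{\sqrt{m_*}}\Big[1+C_2\frac{\omega_0}{\mu}+o\Big(\frac{\omega_0}{\mu}\Big)\Big],\qquad m_*^{-1/2}\approx0.6572,\quad C_2\approx0.23 .
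$$

A run reported in [4] has $g=1$, $h=0.5$, $\omega_0=0.894$ and $\rho_0=3.674$. It gives $\omega=0.607$, against $0.599$ from (2). For these parameters, the two-term formula with the bounds (17) gives $0.612$–$0.614$. The correction has the sign and order of magnitude of the discrepancy, but overshoots it. That run had finite amplitude and used a time-averaged density, so it is not a precise test of (11).

### 3.2. Attractive three-body interaction

For $h<0$ and $\rho_0<g/(2|h|)$,

$$
N=\sqrt{\frac6{|h|}}\,\arcsin\sqrt{\frac{2|h|\rho_0}{3g-4|h|\rho_0}},\qquad M'=\sqrt{\frac2{|h|}}\,\operatorname{arccosh}\frac gA .
$$

Theorem 3 gives stability and $\omega<\omega_0$ for clouds of any size when $\rho_0\le3g/(8|h|)$. This is three quarters of the modulationally stable density interval. At each density in the remaining quarter, Theorem 1 gives the same conclusions for sufficiently weak traps.

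## 4. Conclusion

For a general nonlinearity, the quasi-particle frequency $\omega_0/\sqrt{m_*}$ is the first term of the expansion (11) of a Bogoliubov frequency. The second term is of relative order $\omega_0/\mu$ and is determined by the sound modes of the cloud. Known as functions of density, these two terms determine the equation of state uniquely. When the pressure per particle increases with density, stability and the inequality $\omega<\omega_0$ hold for a condensate of any size.

All of these statements concern linearized oscillations. We have not treated the threshold $m_*=0$ or the resonances $1/m_*=\lambda_j$. Nor is the remainder in (11) claimed to be uniform as the density approaches the modulational instability.
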